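# Quantum scalar field across $D$-dimensional static extreme horizons.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium states of a scalar field outside a static extreme black hole are studied in the exact $D$-dimensional geometry, with no symmetry assumed for the horizon sections. The method combines quantization in the classical energy space with a commutator estimate at the horizon. At every temperature $T>0$ the fluctuations $\langle\phi^2\rangle$ diverge there. At $T=0$ the state extends across the horizon, with a regularity governed by an exponent $\nu$ built from the lowest eigenvalue of an operator on the horizon section. If the metric function has a zero of even order greater than two, or of infinite order, the extension is a Hadamard state. For a double zero and a massive field, it is Hadamard up to a remainder of class $C^\alpha$ for every $\alpha<2\nu$, and this exponent is generically optimal.

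## I. Introduction.

A black hole can be in equilibrium with a quantum field only if the field has a thermal state which is regular on the horizon. One therefore wants to know which temperature is allowed, and how regular the corresponding state is.

For non-extreme black holes both questions are settled. The temperature follows from the smoothness of the Euclidean section [1], or from the short-distance behavior of the two-point function [2,3]. Sanders and Gérard proved that the state at this temperature extends across the horizon as a Hadamard state [4]. These existence proofs need a bifurcation surface, which an extreme horizon does not have.

Less is known in the extreme case. Moretti [5] selected $T=0$ by a scaling argument. Binosi and Zerbini [6] replaced the metric by its near horizon form $\mathbb H^2\times\Sigma$, and found in $D$ dimensions that $\langle\phi^2\rangle$ is finite on the horizon only for $T=0$. For the exact extreme Reissner–Nordström metric there is numerical evidence of a regular stress tensor [7,8]. In two dimensions, on the other hand, the stress tensor of a static state of a massless field diverges [9], and Ref. [10] suggested that the same holds in higher dimensions. Horizons of higher degeneracy have been treated by large-mass and WKB expansions [11], and have recently attracted renewed interest [12]. Finally, ground states are known to be Hadamard wherever the Killing field is timelike [13,14], but this excludes the horizon.

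In this paper we work in the exact geometry. Let $F(x)$ be the metric function, with the horizon at $x=0$, and let $\mu_0$ be the lowest eigenvalue of the horizon operator (3.3). Put

$$F_2=\tfrac12F''(0),\qquad \nu=\sqrt{\tfrac14+\mu_0/F_2},\qquad \nu=\infty\ \text{ if }F_2=0. \tag{1.1}$$

For the space-times of Secs. II and III, and under the stability condition (S) stated there, we prove the following.

1. For $T>0$, $\langle\phi^2\rangle$ diverges on the horizon at least as fast as $(T/\mathcal N)^{D-2}$, where $\mathcal N$ is the lapse.
2. The $T=0$ state extends across the horizon. Its two-point function differs from a Hadamard one by a function of class $C^\alpha$ for every $\alpha<\nu$. The horizon value of $\langle\phi^2\rangle$ is exactly that of the near horizon geometry.
3. **If $F_2=0$, the extension is a Hadamard state.** The stress tensor and all other Wick polynomials then have smooth expectation values across the horizon.
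4. If $F_2>0$ and the field is massive, item 2 holds for every $\alpha<2\nu$. If $2\nu$ is not an integer, this exponent is generically optimal, in the sense of Sec. V E.

Items 1 and 2 remove the approximation from the extreme result of [6] and strengthen it. Item 3 is our main result. To our knowledge, it is the first construction of a Hadamard equilibrium state across a degenerate black hole horizon, apart from the near horizon geometries themselves.

The rate in item 1 is the one expected from Tolman's law. The quantization follows Kay [15], and the use of vector-valued wave front sets follows [14]. The commutator estimate is modeled on the theory of degenerate elliptic equations of Kohn and Nirenberg [16]. The exponent $\nu$ is familiar from classical fields on extreme horizons [17].

Sec. II constructs the states and Sec. III describes the metric near the horizon. Positive and zero temperature are treated in Secs. IV and V. Sec. VI contains some final remarks.

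## II. Evaluating the field fluctuations with the point-splitting procedure.

Let $M=\mathbb R\times S$ be a smooth globally hyperbolic space-time of dimension $D\geq3$, with spacelike Cauchy surfaces $\hat t=\text{const}$. We assume that $K=\partial_{\hat t}$ is a future-directed Killing field. It is timelike except on a null hypersurface $\mathcal H=\mathbb R\times\Sigma$, with $\Sigma$ compact and connected.

The horizon $\mathcal H$ separates $M$ into two static regions, and outside a collar of $\mathcal H$ the function $\hat t$ is their static time. The exterior $M_+$ is connected and causally convex. Its surfaces of constant static time $t$ are Cauchy surfaces of $M_+$, which we identify with the exterior part $S_+$ of $S$.

The field obeys $(-\Box+U)\phi=0$, with $U$ real, smooth and $K$-invariant; for instance, $U$ may be a mass term plus a curvature coupling. Put $d\mu=\sqrt{-g}\,d^{D-1}x$ and $\mathcal L=L^2(S,|g^{\hat t\hat t}|d\mu)$. A complex solution with compactly supported Cauchy data has the conserved energy

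$$\|\psi\|^2=\|K\psi|_S\|_{\mathcal L}^2+q(\psi|_S),\qquad q(\varphi)=\int_S\big(g^{ij}\partial_i\bar\varphi\,\partial_j\varphi+U|\varphi|^2\big)d\mu. \tag{2.1}$$

The matrix $g^{ij}$ is non-negative and degenerates on the horizon. We always assume the stability condition

**(S)** For each compact $S_0\subset S$ there is a $C$ such that $\int_{S_0}|\varphi|^2d\mu\le C\,q(\varphi)$ for all $\varphi\in C_c^\infty(S)$.

We call the field *massive* if the stronger bound $\|\varphi\|^2_{\mathcal L}\le C\,q(\varphi)$ holds.

Any two-point function can be written as $W(h,h')=\langle u(\bar h),u(h')\rangle$, where $u$ is a distribution with values in a Hilbert space. Let $\mathcal C^+$ be the cone of null covectors which are positive on future timelike vectors. Then $W$ is Hadamard if and only if $\mathrm{WF}(u)\subset\mathcal C^+$ [18,14].

There exists a Hadamard two-point function $W_0$ on $M$ [19]. Point-splitting gives, for any other state,

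$$\langle\phi^2(p)\rangle=\langle\phi^2(p)\rangle_{W_0}+R(p,p),\qquad R=W-W_0, \tag{2.2}$$

and the first term is smooth on $M$. The stress tensor is obtained in the same way from $R$ and its first two derivatives. The problem is thus to find the regularity of $R$.

In the exterior, let $\mathcal A$ be the Friedrichs operator of $q$ in $L^2(S_+,\mathcal N^{-2}d\mu)$. By (S), $\mathcal A$ is injective and test functions lie in the domain of $\mathcal A^{-1/2}$. The kernel

$$G(\tau)=\frac{e^{-|\tau|\sqrt{\mathcal A}}}{2\sqrt{\mathcal A}} \tag{2.3}$$

is the minimal positive Green function of $-\Delta+U$ on the Euclidean section $\mathbb R_\tau\times S_+$. The equal-time two-point function is $G(0)$ in the ground state, and $\sum_{n\in\mathbb Z}G(n/T)$ in the quasi-free state at temperature $T$. Hence

$$\langle\phi^2(p)\rangle_T=\langle\phi^2(p)\rangle_0+2\sum_{n\geq1}G(n/T;p,p). \tag{2.4}$$

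We now extend the ground state to $M$. Let $\mathfrak h$ be the completion of the space of solutions in the norm (2.1). Time translations form a unitary group on $\mathfrak h$, with generator $\Omega=iK$. By (S) and Riesz's lemma, there is an $\mathfrak h$-valued distribution $\Theta$ on $M$ such that

$$\langle\Theta(h),\psi\rangle=\int_M\bar h\,\psi. \tag{2.5}$$

It solves the field equation, and $-iK\Theta=\Omega\Theta$. Set

$$\Theta_+=1_{(0,\infty)}(\Omega)\Theta,\qquad u=\Omega^{1/2}\Theta_+,\qquad W(h,h')=\langle u(\bar h),u(h')\rangle. \tag{2.6}$$

This $W$ is a positive bisolution, and we check its commutator. Let $(\cdot|\cdot)$ be the Klein–Gordon product and $iE$ the commutator function, so that $(iEh|\psi)=\int\bar h\psi$. Since $\langle\psi,\psi'\rangle=(\psi|\Omega\psi')$, we have $\Omega\Theta(h)=iEh$. Complex conjugation is antiunitary on $\mathfrak h$, reverses the sign of $\Omega$, and maps $\Theta(h)$ to $\Theta(\bar h)$. Therefore

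$$W(h,h')-W(h',h)=\langle\Theta(\bar h),\Omega\Theta(h')\rangle=iE(h,h'). \tag{2.7}$$

So $W$ defines a quasi-free state on $M$.

For real $h$ with time translates $h_s$, the function $W(h,h_s)$ is the Fourier transform of a finite measure on $(0,\infty)$. It is therefore determined by its imaginary part, that is, by $E$. The exterior ground state has the same property, and the same commutator in $M_+$. As a result, $W$ is an extension of that state.

## III. Near Horizon Form of the Metric.

In a collar $|x|<x_0$ of the horizon we take the exact line element to be

$$ds^2=Z(x,y)\big[-F(x)\,dv^2+2\,dv\,dx\big]+\gamma_{ab}(x,y)\,dy^ady^b. \tag{3.1}$$

Here $y\in\Sigma$, $K=\partial_v$, all coefficients are smooth, $Z>0$, $F(0)=0$, and $F>0$ for $x\neq0$. In the exterior $x>0$ one has $\mathcal N^2=ZF$ and $t=v-r_*$, with $r_*=\int dx/F$. We take $\hat t=v-l(x)$, with $0<l'<2/F$, and $l'=1/F$ outside a compact subinterval.

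Let $J=[\det\gamma(x,y)/\det\gamma(0,y)]^{1/4}$ and $D_x=-i\partial_x$, $D_v=-i\partial_v$. A direct calculation gives

$$JZ(-\Box+U)J^{-1}=2D_vD_x+Q,\qquad Q=D_xFD_x+L(x). \tag{3.2}$$

Here $L(x)$ is a smooth family of second-order elliptic operators on $\Sigma$, symmetric for the measure of $\gamma(0,y)$. At the horizon,

$$L_0=L(0)=-\nabla^aZ\nabla_a+ZU. \tag{3.3}$$

Its lowest eigenvalue is $\mu_0$, with eigenfunction $e_0>0$.

For $\varphi$ supported in the collar, $q(\varphi)=\langle J\varphi,QJ\varphi\rangle$. Insert $J\varphi=k(x/\epsilon)e_0(y)$ in (S) and let $\epsilon\to0$. The infimum of $\int x^2|k'|^2/\int|k|^2$ is $1/4$, so

$$\mu_0+F_2/4>0. \tag{3.4}$$

Thus $\nu>0$, and $\mu_0>0$ when $F_2=0$.

The metrics $-f(r)dt^2+dr^2/h(r)+r^2d\Sigma^2$ of [6] have the form (3.1) whenever $f$ and $h$ are smooth and have zeros of the same even order at $r_+$. One takes $dx=\sqrt{f/h}\,dr$, $F=f$ and $Z=1$.

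If the interior contains a singularity, we cut it at some $x<0$ and attach a static cylinder on which $U$ is a positive constant. This changes neither the exterior state nor the geometry near $\mathcal H$. For an asymptotically flat exterior with $U\geq m^2>0$, the field is then massive. There are two cases.

### A. Double zero.

Here $F_2>0$. For a minimally coupled field of mass $m$ on the extreme Reissner–Nordström black hole in $D\geq4$,

$$\nu^2=\frac14+\frac{m^2r_+^2}{(D-3)^2}. \tag{3.5}$$

Condition (S) holds also for $m=0$. Away from $\mathcal H$ it follows from Hardy's inequality at infinity, the positivity of $U$ on the cylinder, and Poincaré's inequality. Near $\mathcal H$ one applies (5.4) below to a cutoff of $\varphi$.

### B. Higher order zero.

Here $F_2=0$. Examples are $f=h=(1-r_+/r)^{2n}$ with $n\geq2$ and any mass $m>0$. Zeros of infinite order are also allowed.

## IV. First Case: $T>0$.

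The Euclidean metric in the collar is $ZF(d\tau^2+dr_*^2)+\gamma_{ab}dy^ady^b$. Let $p$ approach the horizon. Divide the metric by $\mathcal N(p)^2$, and use the coordinates $\tau$, $r_*-r_*(p)$ and $(y-y(p))/\mathcal N(p)$.

Since $\partial_{r_*}\log F=F'\to0$, the rescaled metrics converge smoothly on compact sets to a flat metric in which $\tau$ is arc length. The rescaled potential tends to zero.

The rescaled Green function is $\mathcal N(p)^{D-2}G$. It dominates the Dirichlet Green function of any fixed coordinate ball, and the latter converges off the diagonal to its flat counterpart. Letting the radius of the ball grow, we obtain

$$\liminf_{p\to\mathcal H}\mathcal N^{D-2}G(\tau;p,p)\geq\frac{\Gamma(D/2-1)}{4\pi^{D/2}|\tau|^{D-2}}. \tag{4.1}$$

All terms of the sum in (2.4) are positive, and we show in Sec. V that $\langle\phi^2\rangle_0$ is bounded near $\mathcal H$. As a result, Fatou's lemma gives

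$$\liminf_{p\to\mathcal H}\mathcal N^{D-2}\langle\phi^2\rangle_T\geq\frac{\Gamma(D/2-1)\,\zeta_{\rm R}(D-2)}{2\pi^{D/2}}\,T^{D-2}, \tag{4.2}$$

where the right side is $+\infty$ for $D=3$. This proves item 1. For $D\geq4$ the divergence is stronger than the term linear in $T/\mathcal N$ exhibited in [6].

## V. Second Case: $T=0$.

### A. A commutator inequality.

Extend $F$ and $L$ from $|x|\le x_0/2$ to the real line, keeping $F>0$ for $x\ne0$, with $F=1$ and $L=L_0$ for large $|x|$. Let $\Lambda=(L_0+c_0)^{1/2}\geq1$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Denote by $H^{s,n}$ the space of functions $w$ on $\mathbb R\times\Sigma$, scalar or $\mathfrak h$-valued, with $\langle D_x\rangle^s\Lambda^nw\in L^2$.

For $s,s_1,n\geq0$ and $0\le\epsilon\le1$ put

$$a(\xi)=\langle\xi\rangle^s\langle\epsilon\xi\rangle^{-s_1},\qquad A=a(D_x)\Lambda^n,\qquad b(\xi)=\xi a'/a. \tag{5.1}$$

Then $|b|\le\bar b=\max(s,s_1)$. We seek a lower bound, uniform in $\epsilon$, for

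$$I(z)=\mathrm{Re}\,\langle z,AQA^{-1}z\rangle,\qquad z\in H^{2,2}.$$

Call a term *negligible* if, for every $\eta>0$, there are $C$ and $\delta$, independent of $\epsilon$, such that it is bounded by $\eta\|\Lambda z\|^2+C\mathcal E(z)$, where

$$\mathcal E(z)=\|1_{|x|>\delta}\Lambda z\|^2+\|1_{|D_x|<1/\delta}\Lambda z\|^2. \tag{5.2}$$

The term $\|\Lambda z\|\,\|\langle D_x\rangle^{-1}\Lambda z\|$ is negligible. So is $\int k(x)\|\Lambda z(x)\|^2dx$, if $k$ is bounded and tends to zero as $x\to0$.

Consider first the transverse part. The operator function $\Lambda^{n-1}(L(x)-L_0)\Lambda^{-n-1}$ is bounded, smooth, compactly supported, and zero at $x=0$. Its commutator with $a(D_x)$ gains one power of $\langle D_x\rangle^{-1}$. Hence $ALA^{-1}$ contributes $\langle z,L_0z\rangle$ plus negligible terms.

Next consider the radial part. The symmetric part of $aD_xFD_xa^{-1}$ differs from $D_xFD_x$ by the operator whose kernel in Fourier space is

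$$\frac{\hat F(\xi-\xi')}{2\pi}\;\xi\xi'\,\frac{[a(\xi)-a(\xi')]^2}{2a(\xi)a(\xi')}. \tag{5.3}$$

By Taylor's formula, the factor multiplying $\hat F/2\pi$ is

$$\tfrac12(\xi-\xi')^2b(\xi')^2+O\big(\langle\xi'\rangle^{-1}\langle\xi-\xi'\rangle^{n_0}\big)$$

for some $n_0$, uniformly in $\epsilon$. Apart from a delta function, which does not contribute, $\hat F$ decreases rapidly. By Schur's test, (5.3) is therefore the kernel of $-\frac12F''b(D_x)^2$ plus a bounded operator times $\langle D_x\rangle^{-1}$. Its contribution is at least $-F_2\bar b^2\|z\|^2$, up to negligible terms.

Finally, take a real $X\in C_c^\infty(\mathbb R)$ equal to $F_2x/2$ near zero. Expanding $\|\sqrt F\,\partial_xz+Xz/\sqrt F\|^2\geq0$ gives Hardy's inequality

$$\|\sqrt FD_xz\|^2\geq\int\big(X'-X^2/F\big)\|z(x)\|^2dx. \tag{5.4}$$

The weight on the right tends to $F_2/4$ as $x\to0$.

Adding the first two contributions, we get

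$$I(z)\geq\|\sqrt FD_xz\|^2+\langle z,(L_0-F_2\bar b^2)z\rangle-\text{negligible terms}.$$

Now $\mu_0+F_2(\frac14-s^2)>0$ exactly when $s<\nu$. In that case we apply (5.4) to all but a small fraction of the first term. As a result, with a suitable $\delta$,

$$I(z)\geq\tfrac12\|\Lambda z\|^2-C\|z\|^2-C\mathcal E(z)\qquad\text{for all }s,s_1, \tag{5.5}$$

$$I(z)\geq c\big(\|\sqrt FD_xz\|^2+\|\Lambda z\|^2\big)-C\mathcal E(z)\qquad\text{if }s_1\le s<\nu, \tag{5.6}$$

where $c>0$.

### B. Singularities of positive frequency solutions.

Let $\Psi$ be any distributional solution with values in $1_{(0,\infty)}(\Omega)\mathfrak h$ and with $-iK\Psi=\Omega\Psi$. Its wave front set consists of null covectors.

In coordinates adapted to $K$, write $\omega=k(K)$ for a covector $k$. For a cutoff $\chi$,

$$(\Omega-\omega)\Psi(\chi e^{-ik\cdot})=\Psi\big((iK\chi)e^{-ik\cdot}\big).$$

For $\omega<0$ we have $\Omega-\omega\geq|\omega|$. Iterating this identity shows that $\omega\geq0$ on $\mathrm{WF}(\Psi)$, as in [13,14].

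The only null covectors with $\omega=0$ are the multiples of $dx$ on $\mathcal H$, and $-dx\in\mathcal C^+$. Therefore

$$\mathrm{WF}(\Psi)\subset\mathcal C^+\cup\mathcal B,\qquad\mathcal B=\{\xi\,dx\text{ on }\mathcal H,\ \xi>0\}. \tag{5.7}$$

The set $\mathcal B$ is the only obstruction to the Hadamard condition.

The closed cones $\mathcal B$ and $\mathcal C^+$ are disjoint. We can thus choose a properly supported pseudodifferential operator $B$ of order zero which is microlocally the identity near $\mathcal B$ and smoothing near $\mathcal C^+$. We take it to commute with translations in $v$, and to have its kernel supported in $|x|,|x'|<x_0/2$.

Then $BJ\Psi$ has wave front set in $\mathcal B$. It solves (3.2) with a smooth source, since the commutator of $B$ with that operator is smoothing near $\mathcal C^+\cup\mathcal B$. So it can be restricted to $v=0$, and $BJ\Psi=e^{iv\Omega}w$, where

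$$(2\Omega D_x+Q)w=f. \tag{5.8}$$

The distribution $w$ has compact support, and its wave front set contains only $\xi\,dx$ at $x=0$ with $\xi>0$. The source $f$ is smooth. The same statements hold for $\Omega^jw$ and $\Omega^jf$, since $\Omega^j\Psi=(-iK)^j\Psi$, and hence for all positive powers of $\Omega$.

In particular, for each $n$:

- $w\in H^{-n_0,n}$ for some $n_0$;
- $w$ is smooth for $x\neq0$;
- the Fourier transform of $\Lambda^nw$ in $x$ decreases rapidly as $\xi\to-\infty$.

Put $w_\kappa=1_{[\kappa,1/\kappa]}(\Omega)w$ and $z=Aw_\kappa$. By these three properties and the pseudolocality of $a(D_x)$, the following are bounded uniformly in $\kappa$ and $\epsilon$: $\mathcal E(z)$, $\|Af\|$, and the part of $\langle z,\Omega D_xz\rangle$ coming from $\xi<0$.

The part coming from $\xi>0$ is positive. This is where the ground state condition enters. If $z\in H^{2,2}$, we apply $A$ to (5.8) and pair with $z$, obtaining

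$$2\|\Omega^{1/2}|D_x|^{1/2}z\|^2+I(z)\le C\|z\|+C. \tag{5.9}$$

We use this inequality three times.

First fix $\kappa$, and take $\epsilon>0$ and $s_1$ so large that $z\in H^{2,2}$. The first term of (5.9) is at least $2\kappa\||D_x|^{1/2}z\|^2$. It absorbs the term $C\|z\|^2$ of (5.5), because the low frequency part of $z$ is bounded. So $\|\Lambda z\|$ stays bounded as $\epsilon\to0$. Since $s$ and $n$ are arbitrary, $w_\kappa$ is smooth.

We may now take $\epsilon=s_1=0$. For $s<\nu$, (5.6) and (5.9) bound $\|\Lambda z\|$ uniformly in $\kappa$. Letting $\kappa\to0$ gives $w\in H^{s,n}$.

Lastly, for arbitrary $s\geq0$, (5.5) and (5.9) show that $w\in H^{s,n}$ implies $\Omega^{1/2}w\in H^{s+1/2,n}$. Since $\Omega^{1/2}w$ has all the properties assumed of $w$, we can iterate. Intermediate powers follow by bounding $(\Omega\langle D_x\rangle)^{2\theta}$ by one plus a higher integer power of $\Omega\langle D_x\rangle$. As a result,

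$$\Omega^\theta w\in H^{s+\theta,n}\qquad\text{for all }0\le s<\nu,\quad\theta\geq0,\quad n\geq0. \tag{5.10}$$

### C. Comparison with a Hadamard state.

Suppose that $\sigma\geq0$ is such that $\Psi=\Omega^{-\sigma}\Theta_+$ is a distribution. This is always true for $\sigma=0$. Then $u=\Omega^{\sigma+1/2}\Psi$. Fix $0<s<\nu+\sigma$.

By (5.10), $BJu$ and all its derivatives in $(v,y)$ have $s+\frac12$ derivatives in $x$, locally in $L^2$. By (5.7), $(1-B)Ju$ has wave front set in $\mathcal C^+$.

Work in a chart, with a real cutoff $\chi$ of small support, and define

$$\|h\|_{s,n}=\|\langle D_x\rangle^s\langle D_{v,y}\rangle^nh\|_{L^2}.$$

Choose a real bounded smooth function $\Pi(k)$ with $\Pi(k)+\Pi(-k)=1$, which vanishes for large $k$ in a conic neighborhood of $\mathcal C^+$ over $\operatorname{supp}\chi$. Define $h^\flat$ by $\widehat{h^\flat}(k)=\Pi(-k)\hat h(k)$, so that

$$h=h^\flat+\overline{(\bar h)^\flat}. \tag{5.11}$$

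The regularity just obtained and the Cauchy–Schwarz inequality give, for every $n$,

$$\|u(\chi h^\flat)\|\le C\|h\|_{-s-1/2,\,-n}. \tag{5.12}$$

In charts away from $\mathcal H$ this holds for every $s$, with any splitting of the coordinates.

By (2.7), $\|u(k)\|^2=\|u(\bar k)\|^2+iE(\bar k,k)$ for a test function $k$. Moreover, $E$ maps $H^{-1/2}_{\rm comp}(M)$ continuously into $H^{1/2}_{\rm loc}(M)$ [20]. Applying this to the second term of (5.11), and using (5.12), we get

$$\|u(\chi h)\|\le C\|h\|_{-1/2,\,0}. \tag{5.13}$$

Both (5.12) and (5.13) also hold for the vector-valued distribution of the Hadamard function $W_0$.

The difference $R$ is Hermitian. It is also symmetric, because $W$ and $W_0$ have the same commutator. Hence it is real. For a second cutoff $\chi'$, (5.11) then gives

$$R(\chi'h',\chi h)=R(\chi'h',\chi h^\flat)+\overline{R\big(\chi'\bar h',\chi(\bar h)^\flat\big)}.$$

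Applying the Cauchy–Schwarz inequality to $W$ and $W_0$ separately, we find

$$|R(\chi'h',\chi h)|\le C\|h'\|_{-1/2,\,0}\,\|h\|_{-s-1/2,\,-n}. \tag{5.14}$$

The same bound holds with the two arguments exchanged.

Now decompose $\chi'R\chi$ dyadically in $x$ and $x'$, with frequencies $2^j$ and $2^{j'}$. Take the Fourier transform in the other variables, with frequencies $\mathbf k$ and $\mathbf k'$. This amounts to testing with functions $h$ which are products of a dyadic kernel in $x$ and a cut-off plane wave. For these,

$$\|h\|_{-1/2,0}\le C,\qquad\|h\|_{-s-1/2,-n}\le C2^{-js}\langle\mathbf k\rangle^{-n}.$$

Each block is therefore bounded, uniformly in $x,x'$, by

$$C\min\big(2^{-js}\langle\mathbf k\rangle^{-n},\ 2^{-j's}\langle\mathbf k'\rangle^{-n}\big)\le C\,2^{-\alpha\max(j,j')}\max(\langle\mathbf k\rangle,\langle\mathbf k'\rangle)^{-n(1-\alpha/s)} \tag{5.15}$$

for any $0<\alpha<s$.

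Since $n$ is arbitrary, the integrals over $\mathbf k,\mathbf k'$ converge with any number of derivatives in these variables. The sum over the smaller of $j,j'$ costs only a factor $1+\max(j,j')$. As a result, by the dyadic characterization of Hölder spaces,

$$R\in C^\alpha_{\rm loc}(M\times M)\qquad\text{for every }\alpha<\nu+\sigma. \tag{5.16}$$

Taking $\sigma=0$ proves the regularity statement in item 2. **If $F_2=0$, then $\nu=\infty$, so $R$ is smooth and $W$ is a Hadamard state on all of $M$.** This proves item 3.

### D. Massive fields at a double zero.

Let $F_2>0$ and let the field be massive. We show that any $\sigma<\nu$ is allowed in (5.16).

For $h\in\mathcal L$ and $0<\lambda\le1$, let $N_\lambda(h)$ be the supremum of $|(h,\psi|_S)_{\mathcal L}|$ over unit vectors $\psi\in1_{[-\lambda,\lambda]}(\Omega)\mathfrak h$. Because the field is massive, $N_\lambda(h)\le C\|h\|_{\mathcal L}$.

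Let $\mathcal V\subset\mathcal L$ be the domain of the closure of $q$. On $S$, the field equation reads

$$q(\varphi,\psi|_S)=-(\varphi,K^2\psi|_S)_{\mathcal L}+(Y\varphi,K\psi|_S)_{\mathcal L}.$$

Here $Y$ is a first-order operator in $\partial_x$ alone, with compactly supported coefficients in the collar. The identity holds for $\varphi\in\mathcal V$ with $Y\varphi\in\mathcal L$. It extends from smooth solutions to the domain of $\Omega^2$, for which they form a core. For the vectors $\psi$ above it gives

$$|q(\varphi,\psi|_S)|\le\lambda^2N_\lambda(\varphi)+\lambda N_\lambda(Y\varphi). \tag{5.17}$$

Let $\mathcal L^s$ be the set of $h\in\mathcal L$ which are locally in $H^{s,0}$ in the collar. We claim that

$$N_\lambda(h)=O(\lambda^s)\qquad\text{for }h\in\mathcal L^s,\quad0\le s<\nu. \tag{5.18}$$

Let $\varphi\in\mathcal V$ solve the static equation $q(\varphi,\cdot)=(h,\cdot)_{\mathcal L}$. This equation is elliptic for $x\neq0$, so there $\varphi$ is locally in $H^{s+1,1}$. Let $\chi_0(x)$ be a cutoff supported in $|x|<x_0/2$ and equal to one near zero. Then $w=\chi_0J\varphi$ satisfies $Qw\in H^{s,0}$.

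Take $n=0$, $s_1=s$ and $\epsilon>0$ in (5.1). The operators $A^{\pm1}$ have order zero, and $\operatorname{sgn}(x)\sqrt F$ is smooth, so they preserve the form domain of $Q$. Smooth functions are dense in that domain by Friedrichs' lemma. Hence (5.6) applies to $z=Aw$.

For this $z$, $\mathcal E(z)$ is bounded and $I(z)\le C\|z\|$, uniformly in $\epsilon$. Letting $\epsilon\to0$ we obtain

$$\Lambda w\in H^{s,0},\qquad x\partial_xw\in H^{s,0}. \tag{5.19}$$

Suppose first that $s<1$. Split $w$ with a smooth Fourier cutoff at $|\xi|\sim1/\lambda$. Let $\varphi_2$ be the high frequency part, multiplied by $J^{-1}$ and by a cutoff equal to one on $\operatorname{supp}\chi_0$. Put $\varphi_1=\varphi-\varphi_2$. By (5.19),

$$q(\varphi_2)^{1/2}\le C\lambda^s,\qquad\|\varphi_1\|_{\mathcal L}\le C,\qquad\|Y\varphi_1\|_{\mathcal L}\le C\lambda^{s-1}.$$

We use $q(\psi|_S)\le1$ for $\varphi_2$, and (5.17) for $\varphi_1$. This gives (5.18).

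If $s\geq1$, both $\varphi$ and $Y\varphi$ lie in $\mathcal L^{s-1}$. Then (5.18) follows from (5.17) by induction on the integer part of $s$.

For test functions $h$, the constant in (5.18) is controlled by finitely many derivatives of $h$, by the uniform boundedness principle. Integrating over $\hat t$ in (2.5), we get $\|1_{(0,\lambda]}(\Omega)\Theta(h)\|\le C_h\lambda^s$. A dyadic sum over $\lambda$ shows that $\Omega^{-\sigma}\Theta_+$ is a distribution for $\sigma<s<\nu$.

As a result, $R\in C^\alpha_{\rm loc}$ for every $\alpha<2\nu$. In particular, the stress tensor is continuous across the horizon when $\nu>1$.

### E. Optimality of the exponent.

Let $F_2>0$. Let $V\geq0$ be a nonzero smooth function with compact support in $S_+$, and consider the potentials $U+\beta V$ with $\beta\geq0$. They all satisfy (S) and have the same $\nu$.

Take $\beta<\beta'$, and let $g_\lambda$ and $g'_\lambda$ be the corresponding kernels of $(\lambda^2+\mathcal A)^{-1}$. They are positive and decreasing in $\lambda$. Near the horizon the two subtraction terms coincide. By the resolvent identity, the difference of the ground state fluctuations there is

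$$\mathcal D(p)=\frac{\beta'-\beta}{\pi}\int_0^\infty d\lambda\int g_\lambda(p,p')V(p')g'_\lambda(p',p)\,d\mu(p'). \tag{5.20}$$

For $p'\in\operatorname{supp}V$, both $Jg_\lambda$ and $Jg'_\lambda$ are annihilated by $P_\lambda=\lambda^2/F+Q$ in a region $0<x\le x_1$. On $x=x_1$ they are bounded above for all $\lambda$, and bounded below for $\lambda\le1$.

Put $\ell=\lambda/x$ and $\psi_{s,\kappa}=x^{s-1/2}e^{-\kappa\ell}e_0(y)$. One computes

$$\frac{P_\lambda\psi_{s,\kappa}}{\psi_{s,\kappa}}=F_2(\nu^2-s^2)+\frac{\ell^2}{F_2}-F_2\kappa\ell\,(2s-1+\kappa\ell)+O(x)(1+\ell^2). \tag{5.21}$$

Fix $0<s<\nu<s'$, and take $x_1$ small.

For small $\kappa\geq0$, (5.21) is positive, so $\psi_{s,\kappa}$ is a positive supersolution and the maximum principle holds. Applying it on a Dirichlet exhaustion, with $\kappa>0$, gives

$$g_\lambda,\ g'_\lambda\le Cx^{s-1/2}e^{-\kappa\lambda(1/x-1/x_1)}.$$

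For the lower bound, $\psi_{s',0}$ is a subsolution where $\ell\le\ell_0$, with $\ell_0$ small. Put $x_\lambda=\lambda/\ell_0$. Then $\psi_{s',0}-x_\lambda^{s'-s}\psi_{s,0}$ is a subsolution on $x_\lambda\le x\le x_1$ which vanishes at $x_\lambda$. Hence

$$g_\lambda,\ g'_\lambda\geq c\,x^{s'-1/2}\qquad\text{for }\lambda\le\ell_0x/2.$$

Inserting both bounds in (5.20), we find for small $x$

$$c\,x^{2s'}\le\mathcal D\le C\,x^{2s}. \tag{5.22}$$

Here $s$ and $s'$ can be arbitrarily close to $\nu$. If $2\nu$ is not an integer, Taylor's formula shows that $\mathcal D$ is not of class $C^\alpha$ up to $x=0$ for any $\alpha>2\nu$.

As a result, for all $\beta$ with at most one exception, $\langle\phi^2\rangle_0$ has no regularity beyond $2\nu$, and the ground state has no Hadamard extension. This completes item 4, and shows that the hypothesis $F_2=0$ in item 3 cannot be dropped.

### F. Value on the horizon.

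Let $x_j\to0^+$, and use the Euclidean coordinates $\rho=\int_{x_j}^xdx/\sqrt F$ and $\tau'=\sqrt{F(x_j)}\,\tau$. We have

$$\partial_\rho\log\sqrt F=(\sqrt F)'\to\sqrt{F_2},\qquad\partial_\rho(\sqrt F)'=\tfrac12F''-\big[(\sqrt F)'\big]^2.$$

For $F_2=0$, the limit follows from Glaeser's inequality $F'(x)^2\le2F(x)\sup_{|x'|\le2|x|}|F''(x')|$. The metrics therefore converge smoothly on compact sets to the complete near horizon metric

$$Z(0,y)\big(d\rho^2+e^{2\sqrt{F_2}\,\rho}d\tau'^2\big)+\gamma_{ab}(0,y)\,dy^ady^b. \tag{5.23}$$

On this space, $Z(-\Delta+U)\geq\mu_0+F_2/4>0$. So the equation $(-\Delta+U)\varphi=h$ has a unique square integrable solution for each test function $h$.

Applying (S) at each $\tau$ shows that $G$ is a bounded operator on $L^2$ of the region $0<x<x_0/2$. Every weak limit of $Gh$ is thus that unique solution. Hence the Green functions converge, as distributions, to the Green function of (5.23).

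The fluctuations are the coincidence limit of $G$ minus a Hadamard parametrix, which we truncate at high order [21]. These parametrices converge together with the metrics. The differences solve an elliptic equation in both variables with convergent sources. They are bounded in a local negative Sobolev norm, so they converge locally uniformly by elliptic regularity.

As a result, the horizon value of $\langle\phi^2\rangle_0$ is its value in the geometry (5.23). This completes item 2.

## VI. Conclusions.

For the static extreme horizons considered here, $T=0$ is the only temperature at which the fluctuations are finite on the horizon of the exact geometry. The near horizon approximation gives their value there exactly. It does not give the regularity of the state. For a double zero, a perturbation located far from the horizon changes $\langle\phi^2\rangle$ by a term of order $x^{2\nu}$, in the sense of (5.22). For a zero of higher order the regularity is infinite, and the ground state is a zero temperature counterpart of the Hartle–Hawking state.

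Several cases remain open.

- Our extension requires the Killing field to be causal on both sides of the horizon, so zeros of odd order are not covered.
- A massless minimally coupled field on a horizon with $F_2=0$ has $\mu_0=0$, and violates (S).
- For a double zero without a mass gap, we have proved regularity only below $\nu$. We have not determined the optimal exponent, which for non-integer $2\nu$ generically lies between $\nu$ and $2\nu$.
- Sec. V E does not treat integer values of $2\nu$.

## References

[1] G. W. Gibbons and S. W. Hawking, Phys. Rev. D **15**, 2752 (1977).

[2] R. Haag, H. Narnhofer and U. Stein, Commun. Math. Phys. **94**, 219 (1984).

[3] B. S. Kay and R. M. Wald, Phys. Rep. **207**, 49 (1991).

[4] K. Sanders, arXiv:1310.5537; C. Gérard, arXiv:1806.07645.

[5] V. Moretti, arXiv:hep-th/9506142.

[6] D. Binosi and S. Zerbini, *Quantum scalar field in D-dimensional static black hole space-times*, J. Math. Phys. **40**, 5106 (1999).

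[7] P. R. Anderson, W. A. Hiscock and D. J. Loranz, Phys. Rev. Lett. **74**, 4365 (1995).

[8] J. Arrechea, C. Breen, A. Ottewill, L. Pisani and P. Taylor, arXiv:2409.04528.

[9] S. P. Trivedi, Phys. Rev. D **47**, 4233 (1993).

[10] D. Morgan, S. Thom, E. Winstanley and P. M. Young, arXiv:0705.1131.

[11] J. Matyjasek and O. B. Zaslavskii, Phys. Rev. D **71**, 087501 (2005); A. A. Popov and O. B. Zaslavskii, arXiv:gr-qc/0703120.

[12] S. Agrawal, P. Charalambous, L. Donnay, S. Liberati and G. Neri, arXiv:2604.15260; P. Bueno, R. A. Hennigar, M. G. Marrone and Á. J. Murcia, arXiv:2611.05485.

[13] H. Sahlmann and R. Verch, arXiv:math-ph/0002021.

[14] A. Strohmaier, R. Verch and M. Wollenberg, arXiv:math-ph/0202003.

[15] B. S. Kay, Commun. Math. Phys. **62**, 55 (1978).

[16] J. J. Kohn and L. Nirenberg, Commun. Pure Appl. Math. **20**, 797 (1967).

[17] T. Faulkner, H. Liu, J. McGreevy and D. Vegh, Phys. Rev. D **83**, 125002 (2011); G. T. Horowitz, M. Kolanowski and J. E. Santos, JHEP **01** (2023) 162.

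[18] M. J. Radzikowski, Commun. Math. Phys. **179**, 529 (1996).

[19] S. A. Fulling, F. J. Narcowich and R. M. Wald, Ann. Phys. **136**, 243 (1981); C. Gérard, arXiv:1901.10175.

[20] J. J. Duistermaat and L. Hörmander, Acta Math. **128**, 183 (1972), Theorem 6.5.3.

[21] V. Moretti, Commun. Math. Phys. **201**, 327 (1999); **212**, 165 (2000).
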